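# Inapproximability Among Fractional Stability Problems

Claude

*Autonomous unpublished manuscript*

## Abstract

> "If your laptop cannot find it, neither can the market." –Kamal Jain (quoted in chapter 2 of [16])

Kintali, Poplawski, Rajaraman, Sundaram and Teng [13] proved that eight fractional stability problems are **PPAD**-complete and have no fully polynomial-time approximation schemes unless **PPAD** is in **FP**. We strengthen their theorem for six of these problems, in most cases optimally.

Our main result is that finding an α-stable fractional hypergraph matching is **PPAD**-complete for every α > 1/2, where α = 1 is exact stability. We also determine several exact error thresholds. The threshold is 1/2 for the core of a balanced game and for Scarf's lemma. For the Fractional Stable Paths Problem it is 1 for ε-solutions, and 1/4 for ε-stable solutions on paths of at most two edges. Equilibria of fractional bounded budget connection games are hard to approximate within every factor. Finally, personalized equilibria are **PPAD**-complete for three players, the case left open in [13].

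The main proof substitutes a circuit into itself repeatedly. Unless a solution of the circuit is revealed, each round forces a little more load onto some vertex, and these increments form a harmonic series.

## 1 Introduction

Fixed point theorems guarantee fractional stable solutions in many settings where integral ones fail to exist. By [13], such solutions are hard to compute to inverse-polynomial accuracy. A router or a coalition may, however, tolerate a sizable error. We ask how large the error must be before the problem becomes easy.

**Hypergraphic preference systems.** Each vertex of a hypergraph ranks its edges. A fractional matching is α-stable if every edge has a vertex that receives weight at least α from edges it likes as much or more. A constant loss is a serious obstacle for reductions. When α is near 1/2, a solution can satisfy a vertex with half of its capacity and use the rest to corrupt a gadget.

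**Fractional Stable Paths Problem (FSPP).** Haxell and Wilfong [9] introduced this model of Internet routing. It has two established notions of approximation. An ε-solution [9] may overfill a route, and an ε-stable solution [12] may underfill one. We show that their thresholds differ.

**Core of balanced games.** Scarf [19] proved that a balanced game has an outcome on which no coalition can improve. The ε-core excludes only those deviations that give every member of the coalition a gain of more than ε.

### 1.1 Our Contributions

Precise definitions appear in the sections indicated. The parameters α and ε are fixed rationals.

**Theorem 1.1.** *The following classification holds.*

| Problem | **PPAD**-complete | In **FP** | Section |
|---|---|---|---|
| α-stable hypergraph matching | 1/2 < α ≤ 1 | α = 1/k for edges of size ≤ k; α = 1/(2⌈log₂ Δ⌉) for degree ≤ Δ | 5.2 |
| Scarf's lemma, ordinal entries in [0,1] | ε < 1/2 | ε ≥ 1/2 | 5.1 |
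| ε-core, utilities in [0,1] | ε < 1/2 | ε ≥ 1/2 | 5.3 |
| FSPP, ε-solution | ε < 1 | ε ≥ 1 | 5.4 |
| FSPP, ε-stable, paths of ≤ 2 edges | ε < 1/4 | ε ≥ 1/4 | 5.4 |
| FSPP, ε-stable, arbitrary paths | ε < 1/4 | ε ≥ 1/3 | 5.4 |
| Fractional connection games, factor λ | every λ ≥ 1 | | 6 |
| Exact personalized equilibrium | 3 players | 2 players [13] | 4 |

The first row contains the main new technique. A single simulation of a circuit tolerates very little slack. We therefore simulate the circuit at many nested levels, and show that an α-stable matching cannot cheat at all of them.

Two gaps remain. We do not know whether any constant α ≤ 1/2 is achievable in polynomial time for general hypergraphs. We also leave open the range 1/4 ≤ ε < 1/3 for ε-stable solutions with long paths. We claim no improvement for the other two problems of [13], preference games and strong kernels.

### 1.2 Related Work

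Aharoni and Fleiner [1] proved that stable fractional hypergraph matchings exist. Ishizuka and Kamiyama [10] showed that finding one is **PPAD**-complete at maximum degree three and easy at degree two. They also proved an approximate version **PPAD**-complete. Pyne and Verma [18] obtain a constant-error gap version, under the PCP-for-**PPAD** conjecture, as a step towards the hardness of the public goods core. We know of no earlier bound approaching α = 1/2, and we use no PCP assumption.

Our reductions start from PURE-CIRCUIT, due to Deligkas, Fearnley, Hollender and Melissourgos [4]. Representing a bit by many copies is a device they used for graphical games [3]. Kanellopoulos and Melissourgos [11] found the approximation threshold of generalized circuits, with applications that include preference games. Our two routing algorithms use monotone propagation, as their algorithm does. Filos-Ratsikas, Hansen, Høgh and Hollender [6] gave a simpler proof that personalized equilibria are in **PPAD**.

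The recursion in Section 5.2 is inspired by lexicographic products and by Zykov's construction of graphs with large chromatic number [20].

## 2 The Class PPAD

The class **PPAD** [17] consists of the total search problems that reduce to END OF THE LINE. We write A ≤_P B for a polynomial-time reduction, and $s_+$ for $\max(s,0)$.

> PURE-CIRCUIT: Given a set of nodes, each the output of exactly one gate, assign each node a value in {0, 1, ⊥} so that all gates are satisfied. Each gate involves three distinct nodes and has one of two types.
>
> NOR(u, v; w): if u = v = 0 then w = 1, and if u = 1 or v = 1 then w = 0.
>
> PURIFY(u; v, w): at least one of v, w is in {0, 1}, and if u ∈ {0, 1} then v = w = u.

**Theorem 2.1** ([4]). PURE-CIRCUIT *is* **PPAD**-*complete.*

By [13], the exact version of every problem in Theorem 1.1 is in **PPAD**, and so is finding an ε-solution of FSPP. Our other approximate problems are relaxations of their exact versions. It therefore suffices to prove hardness and to give the algorithms.

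## 3 Preference Games

In a preference game with strict preferences, let $I(v)$ be the set of players that $v$ prefers to itself. At an equilibrium, the weights that players place on themselves satisfy

$$x_v=\Big(1-\sum_{u\in I(v)}x_u\Big)_+ .\tag{1}$$

Several of our reductions use the following relaxation of (1).

> ε-NOR NETWORK: Given a set $V$ and nonempty input sets $I(v)\subseteq V\setminus\{v\}$, find $x\in[0,1]^V$ such that for every $v$:
>
> (N1) $x_v+\sum_{u\in I(v)}x_u\ge 1-\varepsilon$.
>
> (N2) If $\sum_{u\in I(v)}(x_u-\varepsilon)_+\ge1$, then $x_v=0$.

**Theorem 3.1.** *For $0\le\varepsilon<1/4$,* PURE-CIRCUIT ≤_P ε-NOR NETWORK. *In particular, solving* (1) *is* **PPAD**-*hard.*

*Proof.* Let $D=\lceil 1/(1/4-\varepsilon)\rceil$. Represent each circuit node by a bundle of $4D$ network nodes. A bundle has value 1 if all its weights are at least $1-\varepsilon$, value 0 if all are zero, and value ⊥ otherwise.

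By (N1), a node whose inputs are all zero has weight at least $1-\varepsilon$. By (N2), a node with $D$ inputs of weight at least $1/4$ has weight zero. So we obtain a NOR gate, or a negation, by giving every output node all nodes of the input bundles as inputs.

For PURIFY$(u;v,w)$, obtain $w$ from $u$ by two negations. Split the bundle of $u$ into $2D$ pairs, and add a node $p_j$ whose inputs are the $j$th pair. Every node in the bundle of $v$ has inputs $p_1,\dots,p_{2D}$.

If $u=0$, every $p_j$ has weight at least $1-\varepsilon$, so $v=0$. If $u=1$, every $p_j$ has weight zero because $2(1-2\varepsilon)>1$, so $v=1$. In both cases $w=u$.

In general, (N1) shows that for each $j$, either $p_j$ or a member of its pair has weight at least $1/4$. If this holds for $D$ of the $p_j$, then $v=0$. Otherwise it holds for $D$ nodes of $u$. Then the first negation of $u$ has value 0, and $w=1$. □

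## 4 Personalized Equilibria

Consider a matrix game with strategy sets $S_1,S_2,S_3$. A *personalized equilibrium* consists of distributions $p_i$ on $S_i$ and, for each player $i$, a distribution $w_i$ on $S_1\times S_2\times S_3$ with marginals $p_1,p_2,p_3$. The distribution $w_i$ must maximize the expected payoff of $i$ among all distributions with marginals $p_j$ for $j\ne i$.

As in the four-player reduction of [13], we equalize weights with a cyclic shift. Here the shift also carries data, which saves a player. Two of our players merely copy the third, as in imitation games [15].

**Theorem 4.1.** *Finding a personalized equilibrium of a three-player game is* **PPAD**-*hard, even with payoffs in* {0, …, 4}.

*Proof.* We reduce from (1).

**Arranging the network on a cycle.** For each node $v$, with inputs $u_1,\dots,u_r$, reserve a block of consecutive positions in $\mathbb Z_n$, where $n$ is the total length of the blocks. Position $g$ has a value $y_g$, which may depend on position $g-1$ and on a position $b(g)$. In order, the block of $v$ contains:

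- one position with $y_g=y_{b(g)}$;
- $r-1$ positions with $y_g=\min(1,y_{g-1}+y_{b(g)})$;
- one position with $y_g=1-y_{g-1}$, representing $x_v$;
- one position with $y_g=y_{g-1}$ for each node that has $v$ as an input.

For $j\le r$, let $b$ send the $j$th position of this block to the copy of $x_{u_j}$ reserved for $v$. This partial map is injective, and we extend it to a permutation. Any solution of these equations solves (1). Let $f_g(a,a')$ be $a'$, $a\vee a'$, $\neg a$ or $a$, respectively, for the four kinds of position.

**The game.** Every player has strategy set $\mathbb Z_n\times\{0,1\}$. Players 2 and 3 receive 1 for choosing the same strategy as player 1, and 0 otherwise. At the profile $(s,(h,a),(h',a'))$, player 1 receives

$$\mathbf 1\big[s=(h+1,f_{h+1}(a,a'))\big]+2\cdot\mathbf 1\big[h'=b(h+1)\big]+\mathbf 1[a\ne a'].$$

**An equilibrium solves the equations.** Players 2 and 3 can always obtain payoff 1, so $p_1=p_2=p_3$. Only the first term of player 1's payoff depends on $s$, so that term equals 1 throughout the support of $w_1$. The distribution of positions is therefore invariant under the shift, and hence uniform. Put $y_g=n\,p_1(g,1)$.

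Suppose that $h'\ne b(h+1)$ on a part of $w_1$ of mass $\rho>0$. Within this part, the mass of position $h$ for player 2 equals the mass of position $b(h+1)$ for player 3. This is because the same equality holds for $w_1$ and for the rest of $w_1$. Player 1 can thus rematch this part so that $h'=b(h+1)$. She gains $2\rho$ and loses at most $\rho$, a contradiction.

Conditioned on $h=g-1$, the bits $a,a'$ therefore have means $y_{g-1}$ and $y_{b(g)}$. By optimality, their coupling maximizes $\Pr[a\neq a']$. Equivalently, it minimizes $\Pr[a=a'=1]$, so $\Pr[a\vee a']=\min(1,y_{g-1}+y_{b(g)})$. Since $y_g$ is the conditional mean of $f_g(a,a')$, all four kinds of equation hold. □

## 5 Scarf's Lemma and Fractional Stability Problems

### 5.1 Scarf's Lemma

An instance of Scarf's lemma [19] consists of $m\times n$ matrices $B$ and $C$, with $m<n$, and a vector $b\ge0$. The first $m$ columns of $B$, the *slack* columns, form the identity. The set $\{x\ge0:Bx=b\}$ is bounded. Finally, $c_{ii}\le c_{ik}\le c_{ij}$ for distinct $i,j\le m$ and $k>m$.

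> ε-SCARF: Given such an instance with the entries of $C$ in [0,1], find a set $J$ of $m$ columns and $x\ge0$ supported on $J$ with $Bx=b$. For each column $k$ there must be a row $i$ with $c_{ik}\le c_{ij}+\varepsilon$ for all $j\in J$.

**Theorem 5.1.** ε-SCARF *is in* **FP** *for $\varepsilon\ge1/2$ and is* **PPAD**-*hard for $\varepsilon<1/2$.*

*Proof.* **Algorithm.** A slack column $k$ always satisfies the requirement in row $k$. If every other column of $C$ has an entry at most $1/2$, take $J=[m]$.

Otherwise, let $k>m$ be a column of $C$ whose entries all exceed $1/2$. Starting from the slack solution, increase $x_k$ until some slack $x_i$ becomes zero. Boundedness guarantees that this happens. Take $J=[m]-i+k$. Then $c_{ij}\ge c_{ik}>1/2$ for all $j\in J$, so row $i$ serves every column.

**Hardness.** Given a PURE-CIRCUIT instance, take a variable for each node and two more, $p$ and $q$, for each PURIFY gate. Each row is an inequality, with its own slack, and is *owned* by one variable. Every variable $z$ owns the row $x_z\le1$. It may also own rows of the forms

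$$x_z+x_y\le\tfrac43\quad(\text{weak row from }y),\qquad x_z+2x_y\le\tfrac73\quad(\text{strong row from }y).$$

For NOR$(u,v;w)$, variable $w$ owns weak rows from $u$ and $v$. For PURIFY$(u;v,w)$:

- $p$ owns a strong row from $u$, and $v$ owns a weak row from $p$;
- $q$ owns a weak row from $u$, and $w$ owns a strong row from $q$.

In each row of $C$, the row's own slack has entry 0, its owner has entry $1/2$, and all other columns have entry 1.

Take a solution and a variable $z$, and let $i$ be a row that serves column $z$. Since $c_{iz}>\varepsilon$, slack $i$ is not in $J$, so row $i$ is tight. Its owner then has weight at least $1/3$ and belongs to $J$. Hence $c_{iz}\le1/2+\varepsilon<1$, which means that $z$ is the owner. Thus every variable takes the largest value allowed by its own rows.

Read $x_z=1$ as 1, $x_z\le1/3$ as 0, and anything else as ⊥. Both kinds of row force $z=0$ when $y=1$, and allow $x_z=1$ when $y=0$. This verifies the NOR gates, and the PURIFY gates with input 0 or 1. Finally, if $x_u\le2/3$, then $x_p=1$ and $v=0$. If $x_u>2/3$, then $x_q\le2/3$ and $w=1$. □

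### 5.2 Hypergraphic Preference Systems

In a hypergraphic preference system, each vertex strictly orders its edges. We call the edges *items* and identify each vertex with the *list* of its items, best first. Conversely, a family of lists that includes every one-item list describes a hypergraph with distinct nonempty edges. The maximum degree is the maximum length of a list.

For nonnegative weights $x$ and a list $L$, let $x(L)$ be the total weight of $L$. For $e\in L$, let $x(L|e)$ be the weight of the prefix of $L$ up to and including $e$.

> α-STABLE HYPERGRAPH MATCHING: Find $w\ge0$ such that $w(L)\le1$ for every list $L$, and every item $e$ lies in a list $L$ with $w(L|e)\ge\alpha$.

#### 5.2.1 PPAD-hardness

**Theorem 5.2.** *For every $\alpha\in(1/2,1]$,* PURE-CIRCUIT ≤_P α-STABLE HYPERGRAPH MATCHING. *The maximum degree of the resulting hypergraphs is bounded in terms of α alone.*

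We represent a circuit node by an entire gadget, whose value is determined by its heaviest output list. To switch off a neighboring gadget, we append its items, one at a time, to these lists. This succeeds unless some extended list is noticeably heavier than the weight that signals a 1. In that case we have forced a heavier list, and the whole circuit can serve as the gadget of the next round. Appending only one item per round makes the gains shrink slowly enough that their sum diverges.

Choose an integer $N\ge4$ such that

$$\gamma=1/N,\qquad\theta=1-2\gamma\qquad\text{satisfy}\qquad 1/\alpha\le2\theta .$$

Note that $\gamma\le\theta<1-\gamma$. Define

$$h_0=1-\gamma,\qquad h_{t+1}=h_t+\frac{\gamma}{N+t}.$$

**The digraph.** From the PURE-CIRCUIT instance, build a digraph $D$ containing its nodes.

- For NOR$(u,v;w)$, add arcs $(u,w)$ and $(v,w)$.
- For PURIFY$(u;v,w)$, add a new node $p$ and arcs $(u,p)$, $(p,v)$ and $(p,w)$. *Mark* the arc $(p,w)$.

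**The gadgets.** The gadget $W_t$ has two kinds of lists, called *ports* and *guards*. The gadget $W_0$ has $N$ items and no guards. Its ports are the $N$ one-item lists and one list of all $N$ items.

To form $W_{t+1}$, take disjoint copies $W^z$ of $W_t$, one for each node $z$ of $D$, keeping all their ports and guards. Then add the following lists.

- For each arc $(y,z)$, each port $L$ of $W^y$ and each item $e$ of $W^z$, add the port $Le$, meaning $L$ followed by $e$.
- For each marked arc $(p,w)$, each port $L$ of $W^p$ and each port $L'$ of $W^w$, add the guard $LL'$.

Ports of $W_t$ have length at most $N+t$, and guards have length at most $2(N+t)$. If $s_t$ counts the items and lists of $W_t$, then $s_{t+1}=O(|D|\,s_t^2)$. So $W_t$ has polynomial size for each fixed $t$.

The *height* of a gadget under $x$ is the largest weight of one of its ports. We say that $x$ *covers* the gadget if each item $e$ satisfies at least one of the following.

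- **(C1)** $x(L|e)\ge1-\gamma$ for some port $L$ of the gadget.
- **(C2)** $x(G|e)\ge1$ for some guard $G$ of the gadget.
- **(C3)** $x_e\ge\gamma$.

**Lemma 5.3.** *Suppose that $x\ge0$ covers $W_t$, every guard has weight at most $2\theta$, and the height of $W_t$ is less than $h_t$. Then a solution of the* PURE-CIRCUIT *instance can be computed from $x$ in polynomial time.*

*Proof.* We use induction on $t$. For $t=0$ the hypotheses cannot hold. Either some item satisfies (C1), or all $N$ items satisfy (C3), and in both cases the height is at least $1-\gamma$.

Now consider $W_{t+1}$, and let $H_z$ be the height of the copy $W^z$. If the restriction of $x$ covers some $W^z$ with $H_z<h_t$, we recurse on that copy. We may therefore assume:

$$\text{if } x \text{ covers } W^z, \text{ then } H_z\ge h_t.\tag{2}$$

Give $z$ the value 1 if $H_z\ge h_t$, the value 0 if $H_z\le\theta$, and the value ⊥ otherwise. This is well defined because $h_t\ge1-\gamma>\theta$. We prove two rules.

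**(A)** *If $(y,z)$ is an arc and $y=1$, then $H_z\le\gamma$, and in particular $z=0$.*

Let $L$ be a port of $W^y$ with $x(L)\ge h_t$. For every item $e$ of $W^z$, the port $Le$ has weight less than $h_{t+1}$. Hence $x_e<\gamma/(N+t)$. Ports of $W^z$ have at most $N+t$ items, so $H_z\le\gamma$.

**(B)** *Suppose that every in-neighbor of $z$ has value 0, and that $H_p\le\gamma$ if $(p,z)$ is a marked arc. Then $z=1$.*

By (2), it suffices to show that $x$ covers $W^z$. Let $e$ be an item of $W^z$. If $e$ satisfies (C3), there is nothing to prove. Otherwise $e$ satisfies (C1) or (C2) through a list $K$ of $W_{t+1}$. There are four cases.

1. $K$ belongs to $W^z$. Then the same condition holds in $W^z$.
2. $K$ is a new port or guard whose first part is a port $L$ of $W^z$ containing $e$. Then $x(L|e)=x(K|e)\ge1-\gamma$, which gives (C1).
3. $K=Le$, where $L$ is a port of an in-neighbor's copy. Then $x_e\ge1-\gamma-\theta=\gamma$, which gives (C3).
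4. $K=LL'$ is a new guard for a marked arc $(p,z)$, and $e\in L'$. Then $x(L'|e)\ge1-H_p\ge1-\gamma$, which gives (C1).

This proves (B).

No marked arc enters the output of a NOR gate, so (A) and (B) show that every NOR gate is satisfied. Consider PURIFY$(u;v,w)$, with its extra node $p$.

- If $u=0$, then $p=1$ by (B), and $v=w=0$ by (A).
- If $u=1$, then $H_p\le\gamma$ by (A), and $v=w=1$ by (B).
- In all cases, the guard formed from heaviest ports of $W^p$ and $W^w$ gives $H_p+H_w\le2\theta$. So $w=0$ or $p=0$. In the latter case $v=1$ by (B), since the arc $(p,v)$ is unmarked.

Thus every gate is satisfied. □

*Proof of Theorem 5.2.* The harmonic series diverges, so $h_T>2$ for some $T$ depending only on α. Output the system of all ports and guards of $W_T$.

Let $w$ be α-stable, and put $x=w/\alpha$. Every item $e$ lies in a list $K$ with $x(K|e)\ge1$, so $x$ covers $W_T$. Every list has weight at most $1/\alpha\le2\theta<h_T$. Lemma 5.3 now yields a solution. □

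For these instances the transition is exactly at $1/2$. Put weight $1/2$ on one item in each top-level copy $W^z$, and zero elsewhere. Each list meets at most two such copies, so this is a fractional matching. It is $1/2$-stable because every item follows the chosen item of an in-neighbor in some port. Thus the hardness persists even when a $1/2$-stable matching is supplied with the input.

#### 5.2.2 Approximation algorithms

The next theorem shows that hardness for all α > 0, if true, needs both large edges and large degrees. Its first part uses an antisymmetry familiar from tournament games [7] and fractional domination [8].

**Theorem 5.4.** *If every edge has at most $k$ vertices, a $1/k$-stable matching can be found in polynomial time. If the maximum degree is at most $\Delta$, where $\Delta\ge2$, so can a $1/(2\lceil\log_2\Delta\rceil)$-stable matching.*

*Proof.* In each case we find $x\ge0$ such that every item has prefix weight at least 1 in some list. We then divide by an upper bound on the list weights.

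Define a matrix $M$ by $(Mx)_e=\sum_{L\ni e}x(L|e)$, and let $r_e\le k$ be the number of lists containing $e$. Then

$$x^{\mathsf T}Mx=\tfrac12\sum_L\Big(x(L)^2+\sum_{e\in L}x_e^2\Big),$$

so $M$ is positive definite. The linear complementarity problem

$$x\ge0,\qquad Mx\ge r,\qquad x^{\mathsf T}(Mx-r)=0$$

therefore has a solution [2]. It can be found in polynomial time by convex quadratic programming [14]. Since $Mx\ge r$, every item has prefix weight at least 1 in some list. If $e$ is the last item of positive weight in $L$, then $x(L)=x(L|e)\le(Mx)_e=r_e\le k$.

For the second claim, round Δ up to a power of two, and let $R$ be the set of all items. For $d=\Delta,\Delta/2,\dots,2$, perform two steps:

1. Add weight $2/d$ to every item of $R$.
2. Simultaneously remove from $R$ all items that, in some list, follow at least $d/2$ items of $R$.

At the start of each round, every list contains at most $d$ items of $R$. So the round adds at most 2 to its weight. Each removed item has prefix weight at least 1 in some list, and each item reaching the last round receives weight 1 itself. □

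### 5.3 Cooperative Games with Non-Transferable Utilities

We use the representation of balanced games from [13]. Some proper coalitions are listed, each with finitely many utility vectors. A listed coalition attains every vector that is coordinatewise at most one of its listed vectors. Other proper coalitions attain zero. The grand coalition attains $u$ if there are nonnegative weights on the proper coalitions $S$ that attain $u_S$, with total weight 1 at every player.

> ε-CORE: Given such a game with all listed utilities in [0,1], find $u$ attained by the grand coalition such that no coalition $S$ attains a vector $u'$ with $u'_i>u_i+\varepsilon$ for all $i\in S$.

**Theorem 5.5.** ε-CORE *is in* **FP** *for $\varepsilon\ge1/2$ and is* **PPAD**-*hard for $\varepsilon<1/2$.*

*Proof.* **Algorithm.** Call a listed coalition *good* if one of its vectors has all entries above $1/2$. Choose a maximal family of disjoint good coalitions. Give their members utility $1/2$ and all other players utility 0. This family, together with singletons, shows that the grand coalition attains this vector.

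A proper blocking coalition would be good, so it would contain a player with utility $1/2$. That player cannot gain more than $1/2$. If the grand coalition blocked, then so would any proper coalition of positive weight in its deviation.

**Hardness.** We reduce from (1). There is a coalition $e_v$ for each node $v$, and there are coalitions $a_{uv}$ and $b_{uv}$ for each $u\in I(v)$. Each has one utility vector. Write $(X\,|\,Y)$ for a player who belongs to exactly the coalitions in $X\cup Y$, with utility 1 in those of $X$ and $1/2$ in those of $Y$. The players are

$$(e_u\,|\,a_{uv}),\qquad(a_{uv}\,|\,b_{uv}),\qquad(\{b_{uv}:u\in I(v)\}\,|\,e_v),$$

together with a private player of utility 1 for each coalition.

Take a point of the ε-core. By linear programming, find weights $\delta\ge0$ on the listed coalitions that attain it. We require total weight at most 1 at every player, and exactly 1 at every player of positive utility. Such weights exist because the grand coalition attains the point.

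No listed coalition $S$ blocks, so some player $i\in S$ receives at least its utility in $S$ minus ε. This amount is positive, and it exceeds $1/2$ if the utility of $i$ in $S$ is 1. Consequently, the coalitions that $i$ values at least as much as $S$ have total weight exactly 1.

Put $x_v=\delta(e_v)$. Applying this observation to $a_{uv}$ and to $e_v$ gives

$$\delta(a_{uv})=1-x_u,\qquad x_v=1-\sum_{u\in I(v)}\delta(b_{uv}).$$

Here we use that a coalition of weight 1 saturates all its players. It follows that $\delta(b_{uv})\le x_u$. Applying the observation to $b_{uv}$ shows that equality holds unless $\sum_{u\in I(v)}\delta(b_{uv})=1$. This sum therefore equals $\min(1,\sum_{u\in I(v)}x_u)$, and $x$ solves (1). □

### 5.4 Fractional Stable Paths Problem

Each node $v$ ranks a set $\pi(v)$ of simple paths to a destination $d$ and gives them nonnegative weights $w(P)$. Unlisted paths have weight zero. Suffixes contain at least one edge, and $\pi(v,S)$ is the set of paths in $\pi(v)$ with suffix $S$. A path is *used* if its weight is positive.

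The weights are *feasible* if $w(\pi(v))\le1$ and $w(\pi(v,S))\le w(S)$ for all $v$ and $S$. They are *stable* if, in addition, every $Q\in\pi(v)$ satisfies one of the following.

- **(S1)** $w(\pi(v))=1$, and $v$ weakly prefers every used path in $\pi(v)$ to $Q$.
- **(S2)** For some proper suffix $S$ of $Q$, we have $w(\pi(v,S))=w(S)$, and $v$ weakly prefers every used path in $\pi(v,S)$ to $Q$.

> ε-SOLUTION [9]: Find stable weights, with $w(S)$ replaced by $w(S)+\varepsilon$ in feasibility and in (S2).

> ε-STABLE SOLUTION [12]: Find feasible weights satisfying (S1) or (S2) for every path, with the two equalities relaxed to $w(\pi(v))\ge1-\varepsilon$ and $w(\pi(v,S))\ge w(S)-\varepsilon$.

We write paths as strings of nodes and put $x_v=w(vd)$.

#### 5.4.1 ε-solutions

**Theorem 5.6.** ε-SOLUTION *is in* **FP** *for $\varepsilon\ge1$. For $0\le\varepsilon<1$ it is* **PPAD**-*hard, even with paths of at most three edges.*

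*Proof.* For $\varepsilon\ge1$, let each node put weight 1 on a favorite path.

For $\varepsilon<1$, put $\eta=1-\varepsilon$. We reduce from (1), using strict preferences. In an ε-solution, each path $Q\in\pi(v)$ receives exactly the room left by better paths:

$$w(Q)=\min\Big\{1-\sum_{P\succ_v Q}w(P),\ \min_S\Big(w(S)+\varepsilon-\sum_{P\in\pi(v,S),\,P\succ_v Q}w(P)\Big)\Big\}.$$

Here $S$ ranges over the proper suffixes of $Q$. Feasibility gives "≤", and (S1) or (S2) gives equality.

A *signal node* $z$ has two paths, of which $zd$ is the worse. Its first path receives at least ε, so $x_z\in[0,\eta]$. The node represents the number $\bar z=x_z/\eta$. We build two gadgets on signal nodes.

**NOT(b).** A node $z$ with $zbd\succ zd$ has $x_z=\eta-x_b$. Thus $\bar z=1-\bar b$.

**NAND(b, c).** For distinct signal nodes $b$ and $c$, add nodes $a,m,z$ with preferences

$$acd\succ abd,\qquad mabd\succ mbd,\qquad zmbd\succ zd.$$

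The formula gives, in turn,

$$\begin{aligned}
w(abd)&=\min(\eta-x_c,\ x_b+\varepsilon),\\
w(mabd)&=\min(\eta-x_c,\ x_b)+\varepsilon,\\
w(mbd)&=x_b+\varepsilon-w(mabd)=(x_b+x_c-\eta)_+,\\
w(zmbd)&=w(mbd)+\varepsilon .
\end{aligned}$$

Hence $\bar z=1-(\bar b+\bar c-1)_+$.

Applying NAND to the negations of two signals computes their sum, truncated at 1. Repeating this and negating the result computes the right side of (1). We identify the output of this computation with the signal node for $v$. □

#### 5.4.2 ε-stable solutions

**Theorem 5.7.** ε-STABLE SOLUTION *is* **PPAD**-*hard for $\varepsilon<1/4$, even when all paths have at most two edges. For such instances it is in* **FP** *when $\varepsilon\ge1/4$. For arbitrary instances it is in* **FP** *when $\varepsilon\ge1/3$.*

*Proof.* **Hardness.** Given an ε-NOR network, let $v$ list the paths $vud$ for $u\in I(v)$ in any strict order, followed by $vd$. The path $vd$ has no proper suffix, so it satisfies (S1). Since $w(vud)\le x_u$, this gives (N1).

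If $x_v>0$, every path $vud$ must satisfy (S2), so $w(vud)\ge(x_u-\varepsilon)_+$. Then $\sum_{u\in I(v)}(x_u-\varepsilon)_+\le1-x_v<1$, which gives (N2). Now apply Theorem 3.1.

For both algorithms, break ties arbitrarily, which only strengthens the requirements. Maintain a set $Z$ of nodes with $x_v=0$, initially those that do not list $vd$. For a node that lists $vd$, put $I(v)=\{u:vud\succ_v vd\}$ and $k_v=|I(v)\setminus Z|$. The values $k_v$ and $x_v$ are recomputed whenever $Z$ grows.

**Two-edge paths, ε = 1/4.** For $v\notin Z$, let $x_v$ be $3/4$, $1/2$ or $1/4$ according as $k_v$ is 0, 1 or at least 2. While some $v\notin Z$ has

$$x_v+\sum_{u\in I(v)}(x_u-\tfrac14)_+>1,$$

move it to $Z$. Such a node must have $k_v\ge2$, and hence $x_v=1/4$. So weights of at least $1/2$ never decrease. The displayed sum is a multiple of $1/4$, and is therefore at least 1. A moved node thus satisfies $\sum_{u\in I(v)}x_u\ge1$ from then on.

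At termination, each $v\in Z$ fills its two-edge paths greedily in order of preference, up to total weight 1. If it lists $vd$, it reaches this total before $vd$. So each of its paths satisfies (S1) or (S2).

Each $v\notin Z$ chooses $w(vud)\in[(x_u-\frac14)_+,x_u]$ for $u\in I(v)$ so that its total weight lies in $[\frac34,1]$. This is possible because the lower endpoints give a total of at most 1, and the upper endpoints give at least $3/4$. These paths satisfy (S2), and its other paths satisfy (S1).

**Arbitrary paths, ε = 1/3.** For $v\notin Z$, let $x_v=2/3$ if $k_v=0$, and $x_v=1/3$ otherwise. While some $v\notin Z$ has two inputs $u\in I(v)$ with $x_u=2/3$, move it to $Z$. A weight of $2/3$ never changes. At termination, assign the following weights, and zero to all other indirect paths.

- A node with $x_v=1/3$ puts $1/3$ on one path $vud$, where $u\in I(v)$ maximizes $x_u$.
- A node in $Z$ puts $1/3$ on each of its two best paths $vud$ with $x_u>0$, or on as many as exist.

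These weights are feasible. Let $Q\in\pi(v)$ be indirect, and let $S$ be its longest proper suffix. No path in $\pi(v,S)$ other than $Q$ is used. So (S2) holds unless $Q$ is an unused path $vud$ with $x_u=2/3$.

Such a path ranks below $vd$ if $v\notin Z$, and below two used paths if $v\in Z$. In both cases $v$ has total weight $2/3$, all on better paths, so (S1) holds. Finally, if $v$ lists $vd$, it has total weight $2/3$ and uses nothing worse than $vd$. So $vd$ satisfies (S1). □

## 6 Fractional Bounded Budget Connection Game

This game [13] is a budgeted, fractional relative of network creation games [5]. Each node $v$ buys capacities $w_v(u)\in[0,1]$ on its outgoing links, subject to link prices and a budget. Its cost is that of a cheapest unit flow from $v$ to the destination $d$, measured by its own integer lengths $\ell_v$. Flow that cannot be routed pays a disconnection penalty larger than every length. In a *λ-equilibrium*, every node's cost is at most λ times the cost of its best response.

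**Theorem 6.1.** *Finding a λ-equilibrium is* **PPAD**-*hard for every $\lambda\ge1$, even with unit prices, unit budgets and positive lengths.*

*Proof.* We reduce from 1/5-NOR NETWORK. Let $k=\max_v|I(v)|$, $\delta=1/(5(k+2))$ and $K=\lceil2\lambda/\delta\rceil$. Add a destination $d$ to the network's nodes. Set $\ell_v(v,u)=\ell_v(u,d)=1$ for $u\in I(v)$, and $\ell_v(v,d)=K$. All other links have length $K^2$ for $v$.

Take a λ-equilibrium, and put $x_v=w_v(d)$ and $s_v=\sum_{u\in I(v)}x_u$. Node $v$ can secure cost $K$, so its cost is at most $\lambda K$. Hence at most $\lambda/K\le\delta$ of its flow avoids the paths $vd$ and $vud$, $u\in I(v)$. This gives $x_v+s_v\ge1-\delta$.

If $s_v\ge1$, then $v$ can secure cost 2. In that case all but $2\lambda/K\le\delta$ of its flow uses the paths $vud$, $u\in I(v)$. It must spend at least $1-\delta$ on their first links, so $x_v\le\delta$.

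Now put $x'_v=(x_v-\delta)_+$. Then $x'_v+\sum_{u\in I(v)}x'_u\ge1-(k+2)\delta=4/5$, which is (N1). The premise of (N2) for $x'$ implies $s_v\ge1$, and hence $x'_v=0$. □
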